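# Spin representations and solvable points for all finite reflection groups and all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite real reflection group and every complex parameter function, we prove that the Dirac morphism maps the irreducible spin representations onto the solvable points. For real parameters we describe all its fibres and classify the tempered modules with nonzero Dirac cohomology. If no parameter is zero, the size of the fibre over a distinguished point is the rank of an explicit determinantal kernel. The proofs use no classification, character tables or Springer theory.

## 1. Introduction

### Notation

Let $R$ be a reduced root system, not necessarily crystallographic, spanning a Euclidean space $V$ of dimension $n$. Let $W$ be its reflection group, $\Delta$ a set of simple roots, $V_+$ the closed dominant chamber, and $c$ a $W$-invariant function on $R$. Rescaling $\alpha$ and $c_\alpha$ together changes nothing, so we take $\langle\alpha,\alpha\rangle=2$.

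For $J\subset\Delta$ put $V_J=\operatorname{span}J$, $V^J=V_J^\perp$ and $R_J=R\cap V_J$. Let $W^J$ be the set of shortest representatives of $W/W_J$. With $[\,\cdot\,]$ denoting a truth value, put
$$m_\alpha(\lambda)=[\langle\alpha,\lambda\rangle=c_\alpha]-[\langle\alpha,\lambda\rangle=0],\qquad m=\sum_{\alpha\in R}m_\alpha,\qquad m_J=\sum_{\alpha\in R_J}m_\alpha .$$
A point $\gamma\in V_{\mathbb C}$ is *distinguished* if $m(\gamma)=n$ [HO]. It is *solvable* if it is conjugate to some $\gamma'\in V_{J,\mathbb C}$ with $m_J(\gamma')=m(\gamma')=|J|$ [C1].

Let $C=C(V)$ be the complex Clifford algebra, with $v^2=-\langle v,v\rangle$. The elements $f_\alpha=\alpha/\sqrt2$ generate the double cover $\widetilde W$. Let $\mathcal S(W)$ be the set of its irreducible genuine representations modulo $\sigma\sim\sigma\otimes\mathrm{sgn}$. These carry the Casimir operator
$$\Omega_{\widetilde W}=-\tfrac12\sum_{\alpha,\beta>0,\ s_\alpha\beta<0}c_\alpha c_\beta f_\alpha f_\beta .$$

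The graded Hecke algebra is $H=P\otimes\mathbb CW$, where $P=S(V_{\mathbb C})$ and
$$vs_\alpha-s_\alpha\,s_\alpha(v)=c_\alpha\langle v,\alpha\rangle\qquad(\alpha\in\Delta).$$
Its centre is $Z=P^W$. The Dirac morphism of [BCT], recalled in §5, is a map
$$\Phi_c:\mathcal S(W)\to V_{\mathbb C}/W,\qquad\text{with }\ \sigma(\Omega_{\widetilde W})=\langle\gamma,\gamma\rangle\ \text{ for }\gamma\in\Phi_c(\sigma).$$
If $\sigma$ occurs in the Dirac cohomology $H_D(X)$ of a simple module $X$, then $X$ has central character $\Phi_c(\sigma)$.

### Previous results

- For noncrystallographic $R$, Chan [C1] proved case by case that there is a unique surjection from $\mathcal S(W)$ to the solvable orbits satisfying the Casimir identity. He also determined when it is bijective.
- For Weyl groups with equal or geometric parameters, Ciubotaru [Ci] obtained the correspondence case by case. Barbasch, Ciubotaru and Trapa [BCT] related it to Dirac cohomology. They expected a version of their results for arbitrary parameters and noncrystallographic systems.
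- Ciubotaru and He [CH] gave a uniform proof for Weyl groups with equal parameters, using Springer theory. Their finer decomposition is case by case.
- Ciubotaru, Opdam and Trapa [COT] treated the elliptic part for crystallographic systems with unequal parameters.
- Chan [C3] determined the standard modules with nonzero Dirac cohomology for geometric parameters, and obtained a version in type BC.

### New results

**Theorem A.** For every $W$ and every complex $c$, the image of $\Phi_c$ is exactly the set of orbits of solvable points. For each $\sigma$ there is a linear map $c\mapsto\gamma_\sigma(c)$, defined over $\mathbb R$, with $\Phi_c(\sigma)=W\gamma_\sigma(c)$ for all $c$.

In particular, Chan's map is $\Phi_c$, by his uniqueness statement.

Now let $c$ be real. A simple module is *tempered* if the real parts of its $P$-weights lie in $\sum_{\alpha\in\Delta}\mathbb R_{\le0}\alpha$. It is a *discrete series* if they lie in $\sum_{\alpha\in\Delta}\mathbb R_{<0}\alpha$.

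The subalgebra $H_J=P\otimes\mathbb CW_J$ is the tensor product of the graded Hecke algebra of $R_J$ with the central subalgebra $S(V^J_{\mathbb C})$. A *discrete pair* $(J,\delta)$ is given by a discrete series $\delta$ of the first factor, on which we let $V^J$ act by zero. Let $\gamma_\delta$ be a weight of $\delta$, and put $I(J,\delta)=H\otimes_{H_J}\delta$. Call the pair *solvable* if $m(\gamma_\delta)=|J|$.

If $wJ\subset\Delta$, transport of structure gives an *associated* pair $(wJ,w\delta)$. Put $W_\delta=\{w:wJ=J,\ w\delta\cong\delta\}$. A *block* of a semisimple superalgebra means a graded-simple factor.

**Theorem B.** Let $c$ be real.

1. A simple tempered module has nonzero Dirac cohomology if and only if it is a summand of $I(J,\delta)$ for a solvable pair.
2. Each $\sigma\in\mathcal S(W)$ occurs in $H_D(I(J,\delta))$ for exactly one solvable pair up to association, and $\Phi_c(\sigma)=W\gamma_\delta$.
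3. For a solvable pair, the classes occurring in $H_D(I(J,\delta))$ correspond bijectively to the blocks of the twisted crossed product $C(V^J)\rtimes_\natural W_\delta$. Here $\natural$ is the cocycle of the standard intertwining operators.

**Theorem C.** Let $c$ be real and let $\gamma$ be distinguished, with stabilizer $W_\gamma$. Dirac cohomology is a bijection from the discrete series with central character $W\gamma$ to $\Phi_c^{-1}(W\gamma)$. If no $c_\alpha$ is zero, their number is the rank of
$$G_\gamma(x,y)=\sum_{z\in W_\gamma}\det\Big(\sum_{\alpha\in R}m_\alpha(\gamma)\,\frac{\alpha\,\alpha^{\mathsf T}}{\langle\alpha,x\rangle\langle\alpha,zy\rangle}\Big).$$
Here the rank is the least $r$ for which $G_\gamma=\sum_{j=1}^r\varphi_j(x)\varphi'_j(y)$.

For example, if no $c_\alpha$ is zero, the fibre over a regular distinguished point has one element.

Along the way we show that the central characters of discrete series are the distinguished points (Theorem 4.1). This is due to Opdam [O] in the crystallographic case. For the other types with positive parameters it was obtained case by case [K, KR, CHu]. Our proof covers all types at once.

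From now on $c$ is real and modules are finite-dimensional, unless stated otherwise.

## 2. Preliminaries

For an $H_J$-module $Y$ write
$$\operatorname{Ind}Y=H\otimes_{H_J}Y=\bigoplus_{u\in W^J}u\otimes Y.$$
Let $p_u$ be the projections and $\iota:Y\to1\otimes Y$ the inclusion. The element $vu-u\,u^{-1}(v)$ is a linear combination of elements of $W$ shorter than $u$. So ordering by length gives a $P$-stable filtration. Its layer $u\otimes Y$ has weights $u\lambda$, for $\lambda$ a weight of $Y$.

For $\nu\in V^J_{\mathbb C}$, let $Y_\nu$ be $Y$ with the action of $v$ increased by $\langle v,\nu\rangle$. On $\operatorname{Ind}Y_\nu$ the action of $W$ does not depend on $\nu$, and $v$ acts by
$$\pi_\nu(v)=\pi_0(v)+\sum_u\langle v,u\nu\rangle p_u.\tag{2.1}$$

Let $w^J$ be the longest element of $W^J$ and $K=w^JJ\subset\Delta$. The projection onto the top layer is an $H_K$-map $\operatorname{Ind}Y\to w^JY$. It identifies $\operatorname{Ind}Y$ with the module coinduced from $w^JY$, as one sees by restricting to $W$. Hence
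$$\operatorname{Ext}^*_H(X,\operatorname{Ind}Y)=\operatorname{Ext}^*_{H_K}(X,w^JY).\tag{2.2}$$

Put $\tilde v=v-\frac12\sum_{\beta>0}c_\beta\langle v,\beta\rangle s_\beta$, so that $w\tilde vw^{-1}=\widetilde{wv}$. Fix an orthonormal basis $(v_j)$ of $V$. We use two results of Chan [C2, §3 and Theorem 1.2], proved there without classification for all $R$ and $c$.

**(E1)** $H$ has global dimension $n$. The groups $\operatorname{Ext}_H^*(X,Y)$ are the cohomology of $(\operatorname{Hom}(X,Y)\otimes\wedge V)^W$ with differential
$$f\otimes a\mapsto\sum_j(\tilde v_jf-f\tilde v_j)\otimes v_j\wedge a.$$
The same holds for $H_J$.

**(E2)** All higher Ext groups between discrete series vanish.

Let $\lambda^+$ be the point of $V_+$ nearest to $\operatorname{Re}\lambda$. Then $\operatorname{Re}\lambda-\lambda^+$ is a nonpositive combination of the simple roots orthogonal to $\lambda^+$, and
$$|\lambda^+|=\max\{\langle\operatorname{Re}\lambda,\xi\rangle:\xi\in V_+,\ |\xi|\le1\}.$$
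Let $N(X)$ be the maximum of $|\lambda^+|$ over the weights of $X$. A simple module is tempered exactly when $N(X)=0$. The next lemma is a form of the Langlands classification [E].

**Lemma 2.1.** Let $X$ be simple, with a weight $\lambda$ such that $|\lambda^+|=N(X)>0$. Put $J=\Delta\cap(\lambda^+)^\perp$. There is a simple $H_J$-submodule $Y\subset X$ such that:

- $V^J$ acts on $Y$ by a nonzero character;
- every weight $\mu$ of $Y$ has $\mu^+=\lambda^+$;
- every weight $\mu$ of $\operatorname{Ind}Y/\iota Y$ has $|\mu^+|<N(X)$.

In particular, all composition factors of the kernel of $\operatorname{Ind}Y\twoheadrightarrow X$ have smaller $N$.

*Proof.* Take $Y$ inside the eigenspace on which $V^J$ acts through $\lambda$. For a weight $\mu$ of $Y$ we have
$$|\lambda^+|^2=\langle\operatorname{Re}\mu,\lambda^+\rangle\le\langle\mu^+,\lambda^+\rangle$$
and $|\mu^+|\le|\lambda^+|$. So $\mu^+=\lambda^+$. If $1\ne u\in W^J$, then $uJ\subset R^+$ and $u\lambda^+\notin V_+$. Thus $\langle\operatorname{Re}u\mu,\xi\rangle\le\langle u\lambda^+,\xi\rangle<|\lambda^+|$ for unit vectors $\xi\in V_+$. Finally, the kernel meets $\iota Y$ trivially. ∎

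A module is *unitary* if it has a $W$-invariant inner product making each $\tilde v$, $v\in V$, skew-Hermitian. Such a module is semisimple. The integral in the next proof follows [HO, COT].

**Lemma 2.2.** Discrete series are unitary, and induction preserves unitarity. Every simple tempered module is a summand of some $\operatorname{Ind}\delta_\nu$, with $(J,\delta)$ a discrete pair and $\nu\in iV^J$.

*Proof.* On a discrete series choose a $W$-invariant inner product $(\,,)_0$, and set
$$b(x,y)=\int_{V_+}(e^\xi x,e^\xi y)_0\,d\xi,\qquad (x,y)=\sum_{w\in W}b(wx,wy).$$
The integral converges by the condition on weights. The divergence theorem gives
$$b(vx,y)+b(x,vy)=\sum_{\alpha\in\Delta}\langle v,\alpha\rangle b_\alpha(x,y),$$
where $b_\alpha$ is a multiple of the same integral over the wall $V_+\cap\alpha^\perp$. The form $b_\alpha$ is $s_\alpha$-invariant, since $s_\alpha$ commutes with $\alpha^\perp$.

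Thus $(\tilde vx,y)+(x,\tilde vy)$ is a combination of sums $\sum_w\langle wv,\beta\rangle b'(wx,wy)$, where $b'$ is $b_\beta$ or $b(s_\beta\cdot,\cdot)+b(\cdot,s_\beta\cdot)$. Each $b'$ is $s_\beta$-invariant, so the substitution $w\mapsto s_\beta w$ shows that each sum vanishes.

For unitary $Y$, give $\operatorname{Ind}Y$ the induced inner product. Then
$$\tilde v(u\otimes y)=u\otimes\widetilde{(u^{-1}v)}_J\,y-\tfrac12\sum_{\beta>0}c_\beta\langle v,\beta\rangle s_\beta\epsilon_\beta(u\otimes y).$$
Here the subscript $J$ refers to $H_J$. The operator $\epsilon_\beta$ acts on $u\otimes Y$ by $0$ if $u^{-1}\beta\in R_J$, and otherwise by the sign of $u^{-1}\beta$. Since $s_\beta$ and $\epsilon_\beta$ are Hermitian and anticommute, $\tilde v$ is skew-Hermitian.

For tempered $X$, choose a weight $\lambda$ whose real part has minimal support $J$ in the basis $\Delta$. By minimality, a simple $H_J$-submodule on which $V^J$ acts through $\lambda$ has the form $\delta_\nu$ with $\nu$ imaginary. So $X$ is a quotient of the unitary module $\operatorname{Ind}\delta_\nu$. ∎

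**Lemma 2.3.** Let $(J,\delta)$ be a discrete pair, $u\in W^J$, and $K\subset\Delta$ with $|K|=|J|$. If $uJ=K$, all weights of the layer $u\otimes\delta$ vanish on $V^K$. Otherwise none does.

*Proof.* The first claim is clear. The real part of such a weight is a strictly negative combination of the positive roots $uJ$. If it lies in $V_K$, then $uJ\subset R_K^+$. Then $uR_J^+=R_K^+$, so $uJ=K$. ∎

## 3. Intertwining operators

Put $g_\alpha=(\alpha-c_\alpha)/\alpha$. Its order at $\lambda$ is $m_\alpha(\lambda)$. There is a standard isomorphism [L, KR]
$$H\otimes_Z\operatorname{Frac}Z\cong\operatorname{Frac}P\rtimes W,\qquad s_\alpha\mapsto1+g_\alpha([s_\alpha]-1)\quad(\alpha\in\Delta),\tag{3.1}$$
where $[w]$ denotes the group element on the right.

Let $\tau_w$ be the product of the elements $s_\alpha-c_\alpha/\alpha=g_\alpha[s_\alpha]$ along a reduced word. Then
$$\tau_w=w+\sum_{\ell(u)<\ell(w)}u\,r_u,\qquad \tau_{w^{-1}}\tau_w=\prod_{\beta>0,\ w\beta<0}g_\beta g_{-\beta}.$$
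The denominators of the $r_u\in\operatorname{Frac}P$ are products of the roots $\beta$ in this last product.

If $wJ\subset\Delta$, then $\tau_wh=w(h)\tau_w$ for $h\in H_J$. So a simple $H_J$-module $Y$ gives $H$-maps, rational in $\nu\in V^J_{\mathbb C}$,
$$A_w(\nu):\operatorname{Ind}w(Y_\nu)\to\operatorname{Ind}Y_\nu,\qquad1\otimes y\mapsto\tau_w\otimes y.$$
They satisfy
$$p_wA_w(\nu)(1\otimes y)=w\otimes y.\tag{3.2}$$

Let $\lambda$ be a weight of $Y$. Let $A'(\nu)$ be the operator in the opposite direction to $A_{w^J}(\nu)$, attached to $(w^J)^{-1}$. Then
$$A_{w^J}(\nu)A'(\nu)=g^J(\nu):=\prod_{\beta\in R\setminus R_J}g_\beta(\lambda+\nu).\tag{3.3}$$
Near $0$, the function $g^J$ is a unit times $\prod_{\mathsf h}l_{\mathsf h}^{\,n_{\mathsf h}}$. Here $\mathsf h=\ker l_{\mathsf h}$ runs over the distinct hyperplanes $\beta^\perp\cap V^J$, and $n_{\mathsf h}$ is the sum of $m_\beta(\lambda)$ over the roots $\beta\notin R_J$ vanishing on $\mathsf h$. Thus
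$$\sum_{\mathsf h}n_{\mathsf h}=m(\lambda)-m_J(\lambda).$$

The following arguments are modelled on the theory of Harish-Chandra's $\mu$-function.

**Lemma 3.1.**

(a) If $\operatorname{Ind}Y$ is simple, or if $Y$ is unitary, then $m(\lambda)\le m_J(\lambda)$.

(b) If $Y$ is unitary and $wJ\subset\Delta$, then $\operatorname{Ind}wY\cong\operatorname{Ind}Y$.

(c) If $Y$ is unitary and $m(\lambda)=m_J(\lambda)$, then each $A_w(\nu)$ is regular and invertible at $\nu=0$.

*Proof.* Suppose $\operatorname{Ind}Y$ is simple, and restrict (3.3) to a generic line through $0$. By (3.2), both operators have order at most $0$ at the origin. Their leading coefficients are nonzero $H$-maps between $\operatorname{Ind}Y$ and a module of the same dimension, hence isomorphisms. So $g^J$ has order at most $0$, which gives (a) in this case.

Now suppose $Y$ is unitary. For generic $\nu$, no layer $u\ne1$ shares a weight with $Y_\nu$, because $u$ does not fix $V^J$ pointwise. Hence $\operatorname{End}_H(\operatorname{Ind}Y_\nu)=\mathbb C$, and likewise for $wY$. For generic imaginary $\nu$, the operator $A_w(\nu)$ is therefore $r$ times an isometry, and $r\ge1$ by (3.2). A limit of these isometries as $\nu\to0$ proves (b).

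We have $w^J=w'w$ with lengths adding. So (3.3) writes $g^J$ as a product of three such operators, one of which is $A_w$. Therefore
$$\|x\|\le\|A_w(\nu)x\|\le|g^J(\nu)|\,\|x\|$$
for generic imaginary $\nu$. In particular $|g^J|\ge1$ there. Hence every $n_{\mathsf h}\le0$, which gives (a).

In case (c) every $n_{\mathsf h}$ is zero, so $A_w$ is bounded near $0$ in $iV^J$. Its only possible polar divisors through $0$ are the complexified hyperplanes $\mathsf h$, so it is regular at $0$. The lower bound gives invertibility. ∎

## 4. A grading, and discrete series

Fix an orbit $W\gamma\subset V_{\mathbb C}$. We construct a grading analogous to that of [BK].

Complete $Z$ at $W\gamma$. This gives algebras $\hat H_J$ and $\hat P=\bigoplus_{\lambda\in W\gamma}\hat P_\lambda$, with idempotents $e_\lambda$. Grade $\mathsf P=\bigoplus Pe_\lambda$ by giving $(v-\langle v,\lambda\rangle)e_\lambda$ degree $1$. Using (3.1), define for $\alpha\in\Delta$
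$$\psi_\alpha=\sum_\lambda e_\lambda\,(\alpha-\langle\alpha,\lambda\rangle)^{m_\alpha(\lambda)}\,([s_\alpha]-1)\,e_{s_\alpha\lambda}.$$
The displayed power differs from $g_\alpha$ by a unit of $\hat P_\lambda$. Hence $\psi_\alpha\in\hat P^\times s_\alpha+\hat P$.

Let $\mathsf H_J$ be generated by $\mathsf P$ and the $\psi_\alpha$ with $\alpha\in J$, and put $\mathsf H=\mathsf H_\Delta$. Then $\mathsf H_J$ is a graded subalgebra of $\mathsf P'\rtimes W_J$, where $\mathsf P'$ is obtained by inverting the nonzero homogeneous elements in each summand of $\mathsf P$.

Choose a reduced word for each $w$, and let $\psi_w$ be the corresponding product. By triangularity, the $\psi_w$ with $w\in W_J$ form a basis of $\hat H_J$ over $\hat P$, and of $\mathsf P'\rtimes W_J$ over $\mathsf P'$. Since $\mathsf P'\cap\hat P=\mathsf P$, they form a basis of $\mathsf H_J$ over $\mathsf P$. Moreover,
$$e_\lambda\psi_w=\psi_we_{w^{-1}\lambda}\quad\text{has degree}\sum_{\beta>0,\ w^{-1}\beta<0}m_\beta(\lambda).\tag{4.1}$$

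Thus $\mathsf H_J$ is finite over the central subring $\mathsf P^W$ and has completion $\hat H_J$. So $H_J$-modules with weights in $W\gamma$ are the same as $\mathsf H_J$-modules on which $\mathsf P_{>0}$ is nilpotent. This identification preserves induction and, by flatness of completion, Ext groups. The simple modules factor through a finite-dimensional graded algebra, so they admit gradings.

**Theorem 4.1.** For every $\gamma\in V_{\mathbb C}$ we have $m(\gamma)\le n$. Equality holds if and only if $W\gamma$ is the central character of a discrete series. In that case:

- every simple tempered module with this central character is a discrete series;
- the roots with $m_\alpha(\gamma)\ne0$ span $V$, so $\gamma$ is real.

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

**Step 1. If $X$ is a discrete series with central character $W\gamma$, then $m(\gamma)=n$.**

Grade $X$. Consider the Aubert–Kato complex (compare [C2]), whose maps are alternating sums of the natural ones:
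$$0\to X'\to H\otimes_PX\to\bigoplus_{|J|=1}H\otimes_{H_J}X\to\cdots\to X\to0.$$
Apart from the kernel $X'$, it is the tensor product of $X$ with the augmented chain complex of the Coxeter sphere. So it is exact, and $X'$ consists of the vectors $\sum_u\mathrm{sgn}(u)\,u\otimes u^{-1}x$. All its maps preserve degrees.

In terms of $x$, an element $w$ acts on $X'$ by $\mathrm{sgn}(w)w$. Looking at the top layer shows that $v$ acts by $w_0\,w_0(v)\,w_0$. Hence $X'$ is simple.

Let $J\ne\Delta$ and $K=w^JJ$. Choose $0\ne\xi\in V^K\cap V_+$. It is central in $H_K$, and its eigenvalues on $X$ have negative real part. Its eigenvalues on $w^J(X|_{H_J})$ have positive real part, because $(w^J)^{-1}\xi=w_0\xi\in-V_+$. By (2.2), $\operatorname{Ext}^*(X,H\otimes_{H_J}X)=0$.

The connecting maps therefore give a graded isomorphism $\operatorname{Hom}_H(X,X)\cong\operatorname{Ext}^n_H(X,X')$. In particular, the latter is nonzero in degree $0$.

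Let $\mathbb C(\lambda,k)$ be the one-dimensional $\mathsf P$-module of weight $\lambda$ in degree $k$. For a graded $\mathsf P$-module $Y$, let $Y^\sharp=\psi_{w_0}\otimes Y$ be the top layer of $\operatorname{Ind}Y$. Projection gives $X'\cong X^\sharp$ over $\mathsf P$. By (4.1),
$$\mathbb C(\lambda,k)^{\sharp\sharp}=\mathbb C(\lambda,k+m(\gamma)).$$

Let $X[\lambda]$ be a nonzero joint eigenspace of $P$, and suppose $X[\lambda]_k\ne0$. Then $Y=\mathbb C(\lambda,k)$ embeds in $X$, so $Y^\sharp$ embeds in $X'$. As $X'$ is simple, $\operatorname{Ind}Y^\sharp\to X'$ is onto. By (E1), $\operatorname{Ext}^n(X,-)$ is right exact. Hence
$$\operatorname{Ext}^n_H(X,\operatorname{Ind}Y^\sharp)=\operatorname{Ext}_P^n\big(X,\mathbb C(\lambda,k+m(\gamma))\big)$$
is nonzero in degree $0$. By the Koszul resolution, that degree-zero part is dual to $X[\lambda]_{k+m(\gamma)-n}$.

So the finite nonempty set of degrees of $X[\lambda]$ is stable under translation by $m(\gamma)-n$. Hence $m(\gamma)=n$.

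**Step 2.** Let $\gamma$ be arbitrary. Let $X$ be any simple module with central character $W\gamma$ and minimal $N(X)$. Suppose $X$ is not a discrete series.

If $N(X)>0$, Lemma 2.1 and minimality give $X=\operatorname{Ind}Y$. If $N(X)=0$, Lemma 2.2 makes $X$ a summand of $\operatorname{Ind}Y$ with $Y$ simple and unitary. In both cases $J\ne\Delta$. For a weight $\lambda$ of $Y$, Lemma 3.1(a) and induction give
$$m(\gamma)\le m_J(\lambda)\le|J|<n.$$
With Step 1, this proves everything except the spanning statement.

The span of the roots with $m_\alpha(\gamma)\ne0$ is conjugate to some $V_K$. Then $m(\gamma)=m_K(w\gamma)\le|K|$ for a suitable $w$. So $m(\gamma)=n$ forces $K=\Delta$. ∎

## 5. The Dirac complex

Give $\mathcal A=H\otimes C$ the parity of $C$. The elements $t_\alpha=s_\alpha\otimes f_\alpha$ generate a copy $T$ of the genuine part of $\mathbb C\widetilde W$. The blocks of $T$ are indexed by $\mathcal S(W)$.

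Let $W$ act on $\mathcal A$ by conjugation on $H$ and naturally on $C$. Then $\mathcal A^W$ is the supercommutant of $T$. Put
$$D_0=\sum_jv_j\otimes v_j,\qquad\Gamma=\tfrac1{\sqrt2}\sum_{\beta>0}c_\beta t_\beta,\qquad D=D_0-\Gamma=\sum_j\tilde v_j\otimes v_j\in\mathcal A^W.$$
Let $\Omega=\sum v_j^2\in Z$. Since $D$ anticommutes with $\Gamma$, we have $-\Omega=D_0^2=D^2+\Gamma^2$. The relation $t_\alpha t_\beta=-t_{s_\alpha\beta}t_\alpha$ shows that the terms of $\Gamma^2$ with $s_\alpha\beta>0$ sum to zero. This gives the formula of [BCT]:
$$D^2=\Omega_{\widetilde W}-\Omega .$$
In particular, $\Omega_{\widetilde W}$ is central in $T$. The supercommutator $\mathbf d=[D,\cdot]$ is a differential on $\mathcal A^W$, where it equals $[D_0,\cdot]$.

**Lemma 5.1** ([BCT, COT]). The inclusion $T^W\subset\mathcal A^W$ induces an isomorphism onto the cohomology of $\mathbf d$.

*Proof.* Filter by polynomial degree. Then $\operatorname{gr}\mathcal A=(P\otimes C)\cdot T$. On it, $[D_0,\cdot]$ is the Koszul differential of $P\otimes C\cong P\otimes\wedge V$, up to the factor $-2$. Its cohomology is $T$, in degree zero. Taking $W$-invariants is exact, and $T^W$ consists of cocycles in $\mathcal A^W$. Induction on the degree finishes the proof. ∎

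So each $z\in Z$ is cohomologous to a unique even central element $\zeta(z)\in T$. The map $\zeta$ is a homomorphism, and $\zeta(\Omega)=\Omega_{\widetilde W}$. **Define $\Phi_c(\sigma)$ to be the character $\sigma\circ\zeta$ of $Z$.** The proof works over the polynomial ring in the parameters. Hence $\Phi_c(\sigma)$ is defined for complex $c$ and is polynomial in $c$.

Suppose $\Omega$ acts on $X$ by a scalar $a$. Let $H_D(X)$ be the cohomology of $D$ on the $a$-eigenspace of $\Omega_{\widetilde W}$ in $X\otimes C$. Since $C$ is a sum of spin modules, this is a sum of copies of the usual Dirac cohomologies. Each $z\in Z$ acts on it as $\zeta(z)$. Short exact sequences of such modules give exact triangles.

Both $X\otimes C$ and $H_D(X)$ are $(T,C)$-super-bimodules. Equivalently, they are supermodules over the graded tensor product of $T$ with a Clifford algebra. That algebra is semisimple, and its blocks are again indexed by $\mathcal S(W)$.

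For modules $X,X'$ with the same scalar $a$, the bimodule maps $X\otimes C\to X'\otimes C$ form a complex
$$\mathcal K(X,X')=(\operatorname{Hom}(X,X')\otimes C)^W,\qquad\mathbf d=[D,\cdot]=[D_0,\cdot].$$
The part where $\Omega_{\widetilde W}\ne a$ is acyclic, because $D$ is invertible there. Semisimplicity then gives
$$H^*\mathcal K(X,X')=\operatorname{Hom}_{T,C}(H_D(X),H_D(X')),\tag{5.1}$$
compatibly with composition. In particular, $H_D(X)=0$ exactly when $1\in\mathcal K(X,X)$ is a coboundary.

Define $\mathcal K_J$ in the same way for $H_J$, keeping the same $V$ and $C$. The element $D_0$ does not depend on $J$. So Frobenius reciprocity for $W_J\subset W$ is an isomorphism of *complexes*:
$$\mathcal K(\operatorname{Ind}Y,X)\cong\mathcal K_J(Y,X),\qquad f\mapsto f\iota.\tag{5.2}$$

If $\eta\in V^J$ acts invertibly on $Y$, then
$$\mathbf d(\eta^{-1}\otimes\eta)=-2\quad\text{in }\mathcal K_J(Y,Y).\tag{5.3}$$
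In that case $\mathcal K_J(Y,-)$ and $\mathcal K_J(-,Y)$ are acyclic, and $H_D(\operatorname{Ind}Y)=0$.

**Lemma 5.2.** Every $\sigma\in\mathcal S(W)$ occurs in the Dirac cohomology of a simple tempered module.

*Proof.* Let $e\in T$ be its block idempotent and $a=\sigma(\Omega_{\widetilde W})$. For a finitely generated $\mathcal A$-module $M$ killed by $\Omega-a$, let $h(M)$ be the cohomology of $D$ on $eM$. It is a finitely generated $Z$-module, and short exact sequences give exact triangles.

*First, $h(\mathcal Ae/\mathcal AeD)\ne0$.* Otherwise the class of $e$ is a boundary, so $e=Dx+yD$. After projecting and averaging, $x$ and $y$ are odd elements of $e\mathcal A^We$. On this algebra $D^2$ acts as $a-\Omega$, a central non-zero-divisor. From $De=eD$ we get $D^2(x-y)=D(x-y)D$, hence $D(x-y)=(x-y)D$. Thus $2e=\mathbf d(x+y)$, contradicting Lemma 5.1.

*Next, $h$ is nonzero on a simple module.* Since $\mathcal A$ is noetherian, there is an $M$ with $h(M)\ne0$ such that $h$ vanishes on all proper quotients of $M$. Every inclusion of nonzero submodules of $M$ then induces an isomorphism on $h$.

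Choose a maximal ideal $\mathfrak m\subset Z$ with $\mathfrak m\,h(M)\ne h(M)$. No $z\in\mathfrak m$ is injective on a nonzero submodule $M'$, since $M'\cong zM'\subset M'$ would make $z$ bijective on $h(M)$. Taking successive kernels of generators of $\mathfrak m$ gives a nonzero submodule killed by $\mathfrak m$. It is finite-dimensional, so it contains a simple module $X\otimes S$, where $S$ is a spin module. Then $eH_D(X)\ne0$.

*Finally,* all simple $X$ with $eH_D(X)\ne0$ have the same central character, so there are finitely many. Choose one with minimal $N(X)$. If $N(X)>0$, take $Y$ from Lemma 2.1. By (5.3), $H_D(\operatorname{Ind}Y)=0$. So $eH_D$ is nonzero on some composition factor of the kernel of $\operatorname{Ind}Y\to X$. This contradicts minimality. ∎

**Lemma 5.3.** If $(J,\delta)$ and $(J,\delta')$ are discrete pairs with the same scalar $\Omega$, then
$$H^*\mathcal K_J(\delta',\delta)=\operatorname{Hom}_{H_J}(\delta',\delta)\otimes C(V^J).$$

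*Proof.* The complex is the tensor product of the complex for $(V_J,R_J)$ with $C(V^J)$. So assume $J=\Delta$.

Under $C\cong\wedge V$ we have $\mathbf d=d+\partial$, where $d$ is the differential in (E1) and $\partial$ lowers degree by one. For $t\neq0$, the operator $d+t\partial$ is conjugate to a nonzero multiple of $\mathbf d$. Letting $t\to0$ gives $\operatorname{rank}\mathbf d\ge\operatorname{rank}d$.

Hence $\dim H^*\mathcal K\le\dim\operatorname{Ext}^*(\delta',\delta)$, and the two numbers have the same parity. By (E2), both are $1$ if $\delta'\cong\delta$, and both are $0$ otherwise. In the first case the cohomology is a one-dimensional unital algebra, so it is spanned by the identity. ∎

## 6. Proofs of Theorems A and B

Let $(J,\delta)$ be a discrete pair and $I=I(J,\delta)$. By Theorem 4.1 and Lemma 3.1,
$$m(\gamma_\delta)\le m_J(\gamma_\delta)=|J|,$$
and associated pairs give isomorphic modules $I$.

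**Proposition 6.1.** If the pair is not solvable, then $H_D(I)=0$.

*Proof.* Some exponent $n_{\mathsf h}$ is negative. Choose a generic $\xi\in\mathsf h$, a nonzero vector $\eta\in V^J$ normal to $\mathsf h$, and a vector $\rho$ strictly dominant for $J$. For small $\epsilon>0$, move $\xi+\epsilon\eta+\epsilon^2\rho$ into the dominant chamber. This replaces the pair by an associated one for which there is a set $L$ with
$$J\subset L\subset\Delta,\qquad|L|=|J|+1,\qquad m_L(\gamma_\delta)<m_J(\gamma_\delta).$$

Now let $\eta$ be the unit vector in $V_L\cap V^J$ that is dominant for $L$. Let $w$ be the longest element of $W_L\cap W^J$, and put $K=wJ$. By (3.3) for $H_L$, one of the two operators has a pole at $0$. Passing to $(K,w\delta)$ if necessary, we may assume that
$$a(t):\delta\to H_L\otimes_{H_J}\delta_{t\eta},\qquad y\mapsto\tau_w\otimes y,$$
has a pole. Write $a(t)=t^{-k}(a_0+ta_1+\cdots)$ with $k\ge1$ and $a_0\ne0$.

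Then $a_0$ is an $H_K$-map from $w\delta$ to $H_L\otimes_{H_J}\delta\subset I$. By (3.2), its image lies in the sum of the layers $u\ne w$.

An element $u\in W_L$ with $uJ=K$ sends $\eta$ to a vector that is dominant or antidominant for $L$. Hence $u=1$ or $u=w$. Lemma 2.3 now forces $K=J$ and shows that $a_0$ is an isomorphism of $w\delta$ onto $1\otimes\delta$. In particular $w\eta=-\eta$.

For $v\in V$ we have
$$\pi_{t\eta}(v)\,a(t)=a(t)\big(\delta(w^{-1}v)-t\langle v,\eta\rangle\big).$$
Compare the coefficients of $t^{1-k}$, using (2.1). The $W_J$-map $b=a_1a_0^{-1}:\delta\to I$ then satisfies
$$vb-bv=-2\langle v,\eta\rangle\,\iota .$$
Since $\eta$ acts by zero on $\delta$,
$$\mathbf d(b\otimes\eta)=\sum_j(v_jb-bv_j)\otimes v_j\eta=2\,\iota\otimes1 .$$
By (5.2), the identity of $\mathcal K(I,I)$ is a coboundary. ∎

**Proposition 6.2.** Suppose the pair is solvable. Then
$$\operatorname{End}_{T,C}H_D(I)\cong C(V^J)\rtimes_\natural W_\delta,$$
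and $\operatorname{End}_H(I)$ acts faithfully on $H_D(I)$. Solvable pairs that are not associated have no class $\sigma$ in common.

*Proof.* Let $(K,\delta')$ be a solvable pair and $I'=I(K,\delta')$. If the central characters of $I$ and $I'$ differ, their Dirac cohomologies are disjoint. So assume they agree. Then $|K|=m(\gamma_\delta)=|J|$.

By Lemma 3.1(c), each $w$ with $wJ=K$ gives an $H_K$-map
$$w\delta\to I,\qquad y\mapsto A_w(0)(1\otimes y)=w\otimes y+\text{shorter terms}.$$
By triangularity, the images of these maps are independent. Counting dimensions with Lemma 2.3 gives
$$I|_{H_K}=\bigoplus_{wJ=K}w\delta\ \oplus\ I'',\tag{6.1}$$
where $I''$ is the sum of the generalized eigenspaces for the nonzero characters of $V^K$.

By (5.3), $\mathcal K_K(\delta',I'')$ is acyclic. So (5.1), (5.2) and Lemma 5.3 give
$$\operatorname{Hom}_{T,C}(H_D(I'),H_D(I))\cong\operatorname{Hom}_H(I',I)\otimes C(V^K).\tag{6.2}$$
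By (6.1), this vanishes unless the pairs are associated.

Take $I'=I$. For $b\in C(V^J)$ put $\Theta(b)=\sum_up_u\otimes u(b)$. This is an algebra map to $\mathcal K(I,I)$, and $\Theta(b)$ corresponds to the cocycle $\iota\otimes b$ under (5.2). So (6.2) identifies $f\otimes b$ with the class of $f\Theta(b)$. This proves faithfulness.

For $w\in W_\delta$, fix an isomorphism $\delta\cong w^{-1}\delta$. Then $A_{w^{-1}}(w\nu)$ becomes an operator
$$U_w(\nu):\operatorname{Ind}\delta_\nu\to\operatorname{Ind}\delta_{w\nu},$$
regular and invertible at $0$. By (6.1), the operators $U_w=U_w(0)$ form a basis of $\operatorname{End}_H(I)$. For generic $\nu$, the product $U_w(w'\nu)U_{w'}(\nu)$ is a multiple of $U_{ww'}(\nu)$. Hence $U_wU_{w'}=\natural(w,w')U_{ww'}$ for a cocycle $\natural$.

By (2.1), the Dirac operator of $\operatorname{Ind}\delta_\nu$ is $D+\Theta(\nu)$. Differentiate
$$U_w(\nu)\,(D+\Theta(\nu))=(D+\Theta(w\nu))\,U_w(\nu)$$
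at $0$. This shows that $U_w\Theta(\nu)-\Theta(w\nu)U_w$ is the coboundary of the derivative of $U_w$ in the direction $\nu$. So the crossed-product relations hold in cohomology, and (6.2) gives the isomorphism. ∎

**Proof of Theorem B.** A simple tempered module $X$ is a summand of some $\operatorname{Ind}\delta_\nu$. If $H_D(X)\ne0$, then $\nu=0$ by (5.3), and the pair is solvable by Proposition 6.1. Conversely, for a solvable pair, the projection onto any nonzero summand of $I$ acts nontrivially on $H_D(I)$. This proves (1).

Part (2) follows from (1), Lemma 5.2 and Proposition 6.2.

For a supermodule over a semisimple superalgebra, the blocks occurring in it correspond to the blocks of its supercommutant. This gives (3). ∎

**Proof of Theorem A.** First let $c$ be real. Theorem 4.1, applied to each $R_J$, shows that the solvable orbits are exactly the orbits $W\gamma_\delta$ of solvable pairs. By Theorem B, these form the image of $\Phi_c$.

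By the spanning statement in Theorem 4.1, a solvable point is conjugate to the solution in some $V_J$ of $|J|$ independent equations, each of the form $\langle\alpha,\gamma\rangle=0$ or $\langle\alpha,\gamma\rangle=c_\alpha$. So there are finitely many real linear maps $\varphi$ such that the Zariski closed sets $\{c:\Phi_c(\sigma)=W\varphi(c)\}$ cover the real parameter space. One of these sets is therefore the whole complex parameter space. Its map $\varphi$ is $\gamma_\sigma$.

Now let $c$ and $\lambda$ be complex. The two conditions "$\lambda$ is solvable" and "$\lambda\in\bigcup_\sigma W\gamma_\sigma(c)$" depend only on which of finitely many real linear equations the pair $(c,\lambda)$ satisfies. For generic real $t$, the real pair $\operatorname{Re}(c,\lambda)+t\operatorname{Im}(c,\lambda)$ satisfies exactly the same ones. So the complex case follows from the real case. ∎

## 7. Proof of Theorem C

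Let $\gamma$ be distinguished. A solvable pair with central character $W\gamma$ has $|J|=m(\gamma)=n$, so its crossed product is $\mathbb C$. Theorem B gives the asserted bijection.

Assume now that no $c_\alpha$ is zero. Write $X_\lambda$ for a generalized weight space and $\operatorname{ch}X=(\dim X_\lambda)_\lambda$.

The next lemma goes back to Evens–Mirković and Barbasch–Ciubotaru (see [M]). We include a proof that covers all $R$. It uses Kato's criterion in the form proved in [KR]: the module $H\otimes_P\mathbb C_\lambda$ is simple if $\langle\alpha,\lambda\rangle\ne c_\alpha$ for all $\alpha\in R$.

**Lemma 7.1.** The characters $\operatorname{ch}X$ of the simple modules are linearly independent.

*Proof.* Use induction on $n$. Suppose there is a nontrivial relation, which we may take to involve a single central character $W\lambda$. Let $X$ occur in it with maximal $N(X)$.

Suppose $N(X)>0$, and take $J$ and $Y$ from Lemma 2.1. By induction, the relation restricts to zero in the Grothendieck group of $H_J$. So $Y$ is an $H_J$-composition factor of another module $X_1$ in the relation, and $N(X_1)=N(X)$.

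Apply Lemma 2.1 to $X_1$ and a weight of $Y$. This gives $Y_1\subset X_1$ for the same $J$, and no weight of $Y$ occurs in $X_1/Y_1$. Hence $Y\cong Y_1$. But $\operatorname{Ind}Y$ has only one composition factor with maximal $N$. So $X\cong X_1$, a contradiction.

Thus all modules in the relation are tempered. The same holds after twisting by the automorphism $v\mapsto-v$, $s_\alpha\mapsto-s_\alpha$, which negates weights. Hence $\operatorname{Re}\lambda=0$. By Kato's criterion, all principal series with central character $W\lambda$ are then simple. They all have the weight $\lambda$, so they are isomorphic. There is therefore only one simple module with this central character, a contradiction. ∎

For a basis $B$ of $V$ put $\kappa_B(x)=|\det B|/\prod_{\beta\in B}\langle\beta,x\rangle$. There is a linear map from the span of indicator functions of polyhedral cones to rational functions with two properties:

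- it kills cones that contain a line or have empty interior;
- it sends $\{\xi:\langle\beta,\xi\rangle\ge0\text{ for all }\beta\in B\}$ to $\kappa_B$.

This is the exponential valuation composed with polarity [B, Chapters 5 and 8]. Decomposing a cone into chambers gives, for $B\subset R$,
$$\sum_{u:\ uB\subset R^+}\kappa_\Delta(ux)=\begin{cases}\kappa_B(x)&\text{if $B$ is a basis},\\0&\text{if $B$ does not span }V.\end{cases}\tag{7.1}$$

For a virtual module $X$ with weights in $W\gamma$, define
$$\chi_X(x)=\sum_{u\in W}\kappa_\Delta(ux)\dim X_{u\gamma}.$$
By (7.1) with $B=J$, the function $\chi$ vanishes on modules induced from a proper $H_J$. Below, $\delta$ runs over the discrete series with central character $W\gamma$. The next two lemmas prove Theorem C.

**Lemma 7.2.** The functions $\chi_\delta$ are linearly independent.

*Proof.* Suppose $\sum n_\delta\chi_\delta=0$, and define a function on chambers by $f(u^{-1}V_+)=\sum n_\delta\dim\delta_{u\gamma}$. It is supported on chambers where $\gamma$ is strictly negative away from $0$. Also $\sum_Ff(F)\kappa_F=0$, where $\kappa_F$ is the rational function of the chamber $F$.

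We claim that these two properties force $f=0$, for any simplicial arrangement. In dimension one this is clear. In higher dimension, take the residue along a hyperplane of the arrangement. It shows that the jumps of $f$ across that hyperplane have the same two properties for the restricted arrangement. By induction all jumps vanish. So $f$ is constant, and hence zero.

Lemma 7.1 now gives $n_\delta=0$ for all $\delta$. ∎

**Lemma 7.3.** $\displaystyle G_\gamma(x,y)=\sum_\delta\chi_\delta(x)\chi_\delta(y)$.

*Proof.* Fix a regular $y$, and consider the virtual graded projective module
$$Q=\sum_{u'\in W}\kappa_\Delta(u'y)\,[\mathsf He_{u'\gamma}].$$
Apply (4.1) with $w=uzu'^{-1}$ and $z\in W_\gamma$. Writing $m_\alpha=m_\alpha(\gamma)$, we get
$$\dim_qe_{u\gamma}\mathsf He_{u'\gamma}=\frac1{(1-q)^n}\sum_{z\in W_\gamma}\prod_{\alpha\in R}\Big(1+(q^{m_\alpha}-1)[u\alpha>0][u'z^{-1}\alpha<0]\Big).$$
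Expand the product over subsets $B\subset R$, and sum over $u'$. By (7.1), only spanning subsets survive. So the graded character $\operatorname{ch}_qQ$ is regular at $q=1$, and only bases contribute to its value there. A second use of (7.1) gives
$$\sum_u\kappa_\Delta(ux)\dim_q(e_{u\gamma}Q)\Big|_{q=1}=\sum_{z\in W_\gamma}\ \sum_{B\text{ basis}}\Big(\prod_{\alpha\in B}m_\alpha\Big)\kappa_B(x)\kappa_B(zy)=G_\gamma(x,y).\tag{7.2}$$
The last equality is the Cauchy–Binet formula. The inner sum is the contravariant form of Schechtman and Varchenko [SV].

Let $X_j$ be the simple modules with central character $W\gamma$, with chosen gradings, and let $Q_j$ be their graded projective covers. Write $\mathrm{EP}=\sum_k(-1)^k\dim\operatorname{Ext}^k$. Minimal resolutions are finite by (E1). So there are Laurent polynomials $E_{kj}$ and $b_k$ with
$$[X_j]=\sum_kE_{kj}(q)[Q_k],\qquad E_{kj}(1)=\mathrm{EP}(X_j,X_k),$$
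$$Q=\sum_kb_k(q)[Q_k],\qquad b_k(1)=\chi_{X_k}(y).$$

Let $M(q)$ be the matrix with columns $\operatorname{ch}_qX_j$. By Lemma 7.1, $M(1)$ has full column rank. Since $M(q)$ factors through $E(q)$, the matrix $E(q)$ is invertible over $\mathbb C(q)$.

Put $a=E^{-1}b$. Then $Ma=\operatorname{ch}_qQ$ is regular at $q=1$, so $a$ is regular there too. The virtual module $U=\sum_ja_j(1)X_j$ satisfies
$$\chi_U(x)=G_\gamma(x,y),\qquad\mathrm{EP}(U,X_k)=\chi_{X_k}(y),$$
by (7.2) and by $E(1)a(1)=b(1)$ respectively.

By Lemma 2.1 and Theorem 4.1, $U=\sum n_\delta\delta$ modulo properly induced modules. Such modules are killed by $\chi$. They are also killed by $\mathrm{EP}(-,X_k)$, by (E1) for $H_J$, since the complex has the tensor factor $\wedge V^J$. So (E2) gives $n_\delta=\mathrm{EP}(U,\delta)=\chi_\delta(y)$. Therefore
$$G_\gamma(x,y)=\chi_U(x)=\sum_\delta\chi_\delta(x)\chi_\delta(y).\qquad∎$$
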